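\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Enumeration and Classification of Self-Dual Codes of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of inequivalent binary self-dual codes of length $n$ and minimum
weight $d$ is determined up to an exponentially small relative error, for all
$d$ from $2$ to beyond the Gilbert--Varshamov bound. An algorithm is also given
which classifies the self-dual codes of any length exactly, with polynomial delay.
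\end{abstract}

{\small
\noindent
{\it Key words and phrases:} self-dual code, minimum weight, mass formula,
polynomial delay\\
{\it 2020 Mathematics Subject Classification:} Primary: 94B05; Secondary: 05A16
}

\section{Introduction}

A classification of self-dual codes of a given length supplies a list of
representatives and the number of classes of each minimum weight. So far these
have been obtained one length at a time. Here we study both for all lengths.

A {\em code} of length $n$ is a subspace $C$ of $\FF_2^n$. It is
{\em self-orthogonal} if it lies in its dual $C^\perp$ under the standard inner
product, {\em self-dual} if it equals $C^\perp$, and {\em doubly even} if its
weights are multiples of $4$. We write $d(C)$ for its minimum weight. The
symmetric group $S_n$ permutes the coordinates. Codes in the same orbit are
{\em equivalent}, and $\Aut(C)$ is the stabilizer of $C$. Throughout, $n$ and $d$
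are even. Let $N(n)$ be the number of classes of self-dual codes of length $n$,
and $N(n,d)$ the number of those with minimum weight $d$. By the mass formula,
the sum of $1/\#\Aut(C)$ over all classes is
\[
M(n)=\frac1{n!}\prod_{i=1}^{n/2-1}(2^i+1).
\]

Harada and Munemasa~\cite{HM} classified the self-dual codes of length $36$.
Lengths $38$ and $40$ followed in~\cite{BB} and~\cite{BDM}
(see Table~\ref{Tab:N}), the doubly even codes of length $40$ having been found
in~\cite{BHM}. For general $n$, Oral and Phelps~\cite{OP} showed that almost all
self-dual codes have trivial automorphism group. Hou gave an exact formula for
$N(n)$~\cite{Hou1} and proved that $N(n)\sim M(n)$~\cite{Hou2}. These general
results do not separate the minimum weights.

\begin{table}[th]
\caption{The largest classified lengths}
\label{Tab:N}
\begin{center}
{\small
\begin{tabular}{c|r|rrrr}
\hline
$n$ & $N(n)$ & $N(n,2)$ & $N(n,4)$ & $N(n,6)$ & $N(n,8)$\\
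\hline
36 & 519492 & 24147 & 436633 & 58671 & 41\\
38 & 38682183 & 519492 & 27463982 & 10695965 & 2744\\
40 & 8250058081 & 38682183 & 4329329746 & 3871829027 & 10217125\\
\hline
\end{tabular}}
\end{center}
\end{table}

Our first result describes the continuation of this table. Put
\[
\lambda_d=\frac1{2^{n/2-1}+1}\sum_{j=1}^{d/2}\binom n{2j},
\qquad c_2=2,\quad c_4=4,\quad c_d=1\ \ (d\ge6).
\]

\begin{thm}\label{thm:count}
For all even $n$ and $d$ with $2\le d\le n$,
\begin{equation}\label{eq:main}
N(n,d)=c_d\,M(n)\Big(e^{-\lambda_{d-2}}-e^{-\lambda_d}
+O\big(\min\{1,\lambda_d\}\,2^{-n/108}\big)\Big),
\end{equation}
with an absolute implied constant. There is an absolute constant
$\varepsilon>0$ such that, uniformly for all $d$ with $\lambda_{d-2}\le n/160$,
\begin{equation}\label{eq:rel}
N(n,d)=c_d\,M(n)\big(e^{-\lambda_{d-2}}-e^{-\lambda_d}\big)
\big(1+O(2^{-\varepsilon n})\big),
\end{equation}
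and all but a proportion $O(2^{-\varepsilon n})$ of these classes have
automorphism group of order $c_d$.
\end{thm}

The Gilbert--Varshamov bound for self-dual codes~\cite{MST} corresponds to
$\lambda_{d-2}<1$, so (\ref{eq:rel}) counts the classes even where that bound
does not show that there are any. Our second result is exact and covers every
minimum weight.

\begin{thm}\label{thm:list}
There is a deterministic algorithm which, given an even $n$, outputs exactly one
self-dual code of length $n$ from each equivalence class, with its weight
enumerator and generators of its automorphism group. The time before the first
output, between consecutive outputs, and after the last output is bounded by a
polynomial in $n$. In particular, all the numbers $N(n,d)$ are found exactly in
time $n^{O(1)}N(n)$.
\end{thm}

For producing the list, this total time is optimal up to the polynomial factor.
The methods of~\cite{HM,BB} use equivalence tests, canonical forms or words of
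small weight of individual codes, and no polynomial time bound is known for
these steps. Time is measured on a random access machine, and our algorithm
uses memory $n^{O(1)}N(n)$. We have not run it, and the exact numbers for length
$42$ are not obtained here. No proof in this paper depends on a computer.

We mention the sources of the methods. For random linear codes, Hao, Huang,
Livshyts and Tikhomirov~\cite{HHLT} found the distribution of the minimum weight
with error $\exp(-c\sqrt n)$. Proposition~\ref{prop:mass} is a self-dual analogue
with error $\exp(-cn)$. Its proof is a recursive form of the moment and
inclusion--exclusion arguments in~\cite{HHLT,YZ1}. A gain of order $n$ over the
Gilbert--Varshamov bound is known for nonlinear codes~\cite{JV}, double circulant
codes~\cite{GZ}, and linear and quantum codes~\cite{YZ2} (see also~\cite{Lin}).
The algorithm combines the lengthening construction of~\cite{HM} with Schmalz's
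method of subgroup ladders~\cite{Sch}. Releasing easy outputs first to control
the delay is an idea used for graphs by Goldberg~\cite{Gol}.

\section{Preliminaries}

Let $\cX_n$ be the set of self-dual codes of length $n$. Each of them contains
the all-one vector $\one$. We write $i_2=\{00,11\}$.

\subsection{Classification method}\label{Subsec:CM}

Let $\ell\ge4$ be even and put $b_\ell=2^{\ell/2-1}+1$. For $C\in\cX_\ell$, define
\[
\pi(C)=\{(x_1,\dots,x_{\ell-2})\mid x\in C,\ x_{\ell-1}=x_\ell\}.
\]
If $(0,\dots,0,1,1)\in C$, then $C=\pi(C)\oplus i_2$. Otherwise $\pi(C)$ is an
injective, self-orthogonal image of a hyperplane of $C$. In both cases
$\pi(C)\in\cX_{\ell-2}$.

\begin{lem}\label{lem:fibre}
For $D\in\cX_{\ell-2}$, the set $\pi^{-1}(D)$ has $b_\ell$ members. They can be
listed, with their weight enumerators, in time $\ell^{O(1)}b_\ell$.
\end{lem}
\begin{proof}
A member other than $D\oplus i_2$ contains a word $(u,1,0)$ with $\wt(u)$ odd,
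and therefore equals
\[
D[u]=\{(c,\ c\cdot u,\ c\cdot u)\mid c\in D\}+\langle(u,1,0)\rangle .
\]
Conversely, $D[u]\in\pi^{-1}(D)$ for every $u$ of odd weight. We have
$D[u]=D[u']$ if and only if $u+u'\in D\cap u^\perp$. Thus each of the
$2^{\ell/2-2}$ odd cosets $u+D$ gives two codes, $D[u]$ and $D[u+\one]$.

Put $F_u(y)=\sum_{c\in D}(-1)^{c\cdot u}y^{\wt(c)}$. By the MacWilliams identity
for the coset $u+D$, the weight enumerator of $D[u]$ is
\[
\frac{(1+y^2)F_0(y)+(1-y^2)F_u(y)}2
+\frac{y(1+y)^{\ell-2}}{\#D}\,F_u\Big(\frac{1-y}{1+y}\Big).
\]
One fast Walsh--Hadamard transform on $D$ gives all the $F_u$, using
$O(\ell b_\ell)$ additions of polynomials with $O(\ell)$-bit coefficients.
\end{proof}

We store codes as reduced echelon matrices and tables as binary tries, so that a
table access takes time $\ell^{O(1)}$. We use the following standard
facts~\cite{Ser}. From generators of a subgroup of $S_\ell$ one can find its
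order and a generating set of size at most $\ell^2$, in time $\ell^{O(1)}$ per
given generator. If such a group acts on a set of $b$ codes, then breadth-first
search and Schreier's lemma give, in time $\ell^{O(1)}b$, orbit representatives,
their stabilizers, and an element carrying each code to its representative.

A {\em catalogue} of length $\ell$ consists of a set $\cR_\ell$ of representatives
of the classes in $\cX_\ell$, with their weight enumerators and automorphism
groups, and a procedure $\Phi_\ell$ which, given $C\in\cX_\ell$, returns
$g\in S_\ell$ with $gC\in\cR_\ell$. For $\ell=2$ this is trivial.

Suppose that a catalogue of length $\ell-2$ is given. Sort
$\cR_{\ell-2}=\{D_1,D_2,\dots\}$ so that $\#\Aut(D_i)$ is nondecreasing. Let
$H=S_{\ell-2}\times S_2$ be the stabilizer of $\{\ell-1,\ell\}$. For each pair $I$
of coordinates fix $g_I\in S_\ell$ mapping $I$ onto $\{\ell-1,\ell\}$, so that
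$S_\ell=\bigcup_I Hg_I$. Starting from $\cR_\ell=\emptyset$, we perform one
{\em round} for each $i=1,\dots,N(\ell-2)$. Round $i$ has two steps.

\medskip\noindent
{\em Step 1.} List $\pi^{-1}(D_i)$ by Lemma~\ref{lem:fibre}. Compute and store the
orbit data for the action of $\Aut(D_i)\times S_2$ on this set. Call the orbit
representatives {\em roots}.

\medskip
Over all rounds, each $H$-orbit on $\cX_\ell$ receives exactly one root, and the
stabilizer computed for a root $Q$ is $H\cap\Aut(Q)$. Given $C\in\cX_\ell$, one
call of $\Phi_{\ell-2}$ carries $\pi(C)$ to some $D_j$. If $j\le i$, a table access
then gives $h\in H$ such that $hC$ is a root. We call this {\em reducing} $C$. If
$j>i$, the reduction fails.

\medskip\noindent
{\em Step 2.} Treat the roots $Q$ of this round in turn. For each pair $I$, try to
reduce $g_IQ$, and in case of success let $Q_I=h_Ig_IQ$ be the resulting root. If
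some $Q_I$ was treated before $Q$, in this or an earlier round, store
$\gamma(Q)=\gamma(Q_I)h_Ig_I$. Otherwise put $Q$ in $\cR_\ell$, store
$\gamma(Q)=1$, and record the group generated by $H\cap\Aut(Q)$ and all $h_Ig_I$
with $Q_I=Q$.

\medskip
After the last round, define $\Phi_\ell(C)=\gamma(hC)h$, where $hC$ is the
reduction of $C$.

\begin{lem}\label{lem:cat}
Repeating this construction gives a catalogue of each even length $\ell$. A call
of $\Phi_\ell$ takes time $\ell^{O(1)}$, and a round takes time
$\ell^{O(1)}b_\ell$. After round $i$, the set $\cR_\ell$ represents every $C$ for
which $\pi(C)$ is equivalent to one of $D_1,\dots,D_i$.
\end{lem}
\begin{proof}
A root equivalent to $Q$ lies in $Hg_IQ$ for some $I$. If it is $Q$ itself or was
treated before $Q$, then the reduction of $g_IQ$ succeeds and returns it. Hence
$Q$ enters $\cR_\ell$ exactly when it is the first root of its class, and by
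induction $\gamma(Q)Q\in\cR_\ell$ for every treated root. Likewise $Hg_I$ meets
$\Aut(Q)$ exactly when $Q_I=Q$, and the intersection is then
$(H\cap\Aut(Q))h_Ig_I$. So the recorded group is $\Aut(Q)$. This proves the first
and last assertions.

The procedure $\Phi_\ell$ calls $\Phi_{\ell-2}$ only once, and the rest of its work
is bounded by a fixed polynomial. Its time is therefore polynomial. A round
consists of Step 1, at most $\binom\ell2b_\ell$ reductions, and polynomial
further work for each root.
\end{proof}

\subsection{Mass formula for minimum weights}\label{Subsec:MF}

From now on, $\Pr$ and $\EE$ refer to a uniformly chosen $C\in\cX_n$. In proving
estimates we may assume that $n$ is large. Put
\[
m=n/2-1,\qquad p_k=\frac1{2^{m-k}+1},\qquad p=p_0 .
\]
A self-orthogonal code $V$ of dimension $k+1$ containing $\one$ lies in exactly
$\prod_{i=1}^{m-k}(2^i+1)$ self-dual codes~\cite{MST}. Hence
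\begin{equation}\label{eq:cond}
\Pr(x\in C\mid V\subset C)=p_k\qquad(x\in V^\perp\setminus V).
\end{equation}
It follows that, if $\one,x_1,\dots,x_k$ are linearly independent, then
\begin{equation}\label{eq:tuple}
\Pr(x_1,\dots,x_k\in C)\le2^{-km+k(k-1)/2}.
\end{equation}

Let $B$ be the set of nonzero vectors of even weight at most $d$, so that
$\lambda_d=p\,\#B$. Write $\|x\|=\min\{\wt(x),n-\wt(x)\}$, and put
\[
\eta=2^{-n/36},\qquad Z=8^{n/9}(9/8)^n .
\]
Note that $2^{0.5032n}<Z<2^{0.5033n}$, so $pZ=O(2^{0.0033n})$.

\begin{lem}\label{lem:ball}
Let $d\le n/9$ and $\|v\|\ge n/10$. Then $\#B\le Z$, and
\begin{itemize}
\item[\rm(i)] $p\,\#\{x\in B\mid\|x\|<n/10\}=O(\eta)$,
\item[\rm(ii)] $p\sum_{x\in B}(-1)^{x\cdot v}=O(\eta)$,
\item[\rm(iii)] $p\,\#\{x\in B\mid\|x+v\|\le n/9\}=O(\eta^2)$.
\end{itemize}
\end{lem}
\begin{proof}
There are at most $\sum_x8^{w-\wt(x)}=8^w(9/8)^n$ vectors of weight at most $w$.
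For $w=n/9$ this is $Z$. For $w=n/10$ it is less than $2^{0.47n}$, which gives (i).

In (ii) we may replace $v$ by $v+\one$, so let $j=\wt(v)\le n/2$. The sum of
$(-1)^{x\cdot v}$ over the vectors of weight $w$ is the coefficient of $z^w$ in
$(1-z^2)^j(1+z)^{n-2j}$. Its absolute value is at most the corresponding
coefficient in $(1+z^2)^j(1+z)^{n-2j}$. Evaluating at $z=1/8$ shows that these
absolute values, for $w\le n/9$, sum to at most $Z(65/81)^j\le Z\,2^{-0.0317n}$.
Since $0.0317-0.0033>1/36$, we get (ii).

For (iii), let $u$ be $v$ or $v+\one$, and put $j=\wt(u)\ge n/10$. The number of
$x$ such that both $x$ and $x+u$ have weight at most $n/9$ is at most
\[
8^{n/9}\sum_{x\in\FF_2^n}8^{-(\wt(x)+\wt(x+u))/2}
=Z\Big(\frac{4\sqrt2}9\Big)^j\le Z\,2^{-0.0669n},
\]
and $0.0669-0.0033>2/36$.
\end{proof}

The classes with minimum weight greater than $d$ have total mass
$M(n)\Pr(d(C)>d)$. This mass is given by the following result.

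\begin{prop}\label{prop:mass}
Uniformly for even $d$ with $0\le d\le n$,
\[
\Pr(d(C)>d)=e^{-\lambda_d}+O\big(\min\{1,\lambda_d\}\,2^{-n/108}\big).
\]
\end{prop}
\begin{proof}
The case $d=0$ is trivial. Suppose first that $2\le d\le n/9$, and put
$\lambda=\lambda_d$ and $K=\lfloor n/36\rfloor$. Call a self-orthogonal code $V$
{\em good} if $\one\in V$ and $\|v\|\ge n/10$ for all
$v\in V\setminus\langle\one\rangle$. For good $V$ and $0\le t\le1$, define
\[
X_V=\#\big((C\cap B)\setminus V\big),\qquad
f_V(t)=\EE\big((1-t)^{X_V}\bigm|V\subset C\big).
\]
We must estimate $f_{\langle\one\rangle}(1)=\Pr(d(C)>d)$. Let $\Delta_k(t)$ be the
maximum of $|f_V(t)-e^{-\lambda t}|$ over the good codes of dimension $k+1$, or
$0$ if there are none. Clearly $\Delta_k(t)\le1$.

Fix a good $V$ of dimension $k+1$ with $k<K$, and put
$B_V=(B\cap V^\perp)\setminus V$. By Lemma~\ref{lem:ball} (ii),
\[
2^kp\,\#(B\cap V^\perp)=\frac p2\sum_{v\in V}\sum_{x\in B}(-1)^{x\cdot v}
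=\lambda+O(2^k\eta).
\]
We have $p_k=2^kp\,(1+O(2^{k-m}))$. Since $\lambda\le pZ$ and $k\le n/36$, both
$\lambda2^{k-m}$ and $p_k\#V$ are $O(\eta)$. Thus
\begin{equation}\label{eq:BV}
p_k\,\#B_V=\lambda+O(2^k\eta).
\end{equation}
Let $G_V$ be the set of $x\in B_V$ such that $\|x\|\ge n/10$ and $\|x+v\|>n/9$ for
all $v\in V\setminus\langle\one\rangle$. By Lemma~\ref{lem:ball} (i) and (iii),
and since $2^k\eta\le1$,
\begin{equation}\label{eq:GV}
p_k\,\#(B_V\setminus G_V)=O(2^k\eta+4^k\eta^2)=O(2^k\eta).
\end{equation}

If $x\in G_V$, then $\langle V,x\rangle$ is good and $(x+V)\cap B=\{x\}$. So
$X_V-1=X_{\langle V,x\rangle}$ whenever $\langle V,x\rangle\subset C$.
Differentiating $f_V$ and using (\ref{eq:cond}) and (\ref{eq:GV}), we find
\begin{align*}
-f_V'(t)&=p_k\sum_{x\in B_V}
\EE\big((1-t)^{X_V-1}\bigm|\langle V,x\rangle\subset C\big)\\
&=p_k\sum_{x\in G_V}f_{\langle V,x\rangle}(t)+O(2^k\eta).
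\end{align*}
By (\ref{eq:BV}) and (\ref{eq:GV}), there is an absolute constant $A$ such that
\[
|f_V'(t)+\lambda e^{-\lambda t}|\le A2^k\eta+\lambda\Delta_{k+1}(t).
\]
As $f_V(0)=1$, integration gives
$\Delta_k(t)\le A2^k\eta+\lambda\int_0^t\Delta_{k+1}(s)\,ds$. Applying this for
$k=0,\dots,K-1$, we obtain
\begin{equation}\label{eq:Delta}
\Delta_0(t)\le A\eta\sum_{k<K}\frac{(2\lambda t)^k}{k!}+\frac{(\lambda t)^K}{K!}
\le A\eta\,e^{2\lambda t}+\Big(\frac{e\lambda t}K\Big)^K .
\end{equation}

Put $L=(n\ln2)/108$, so that $e^{-L}=\eta^{1/3}=2^{-n/108}$. For large $n$ we have
$eL/K<0.7<2^{-1/3}$. Hence $\Delta_0(t)=O(e^{-L})$ whenever $\lambda t\le L$. If
$1\le\lambda\le L$, we take $t=1$. If $\lambda>L$, then $e^{-\lambda}<e^{-L}$ and
\[
0\le f_{\langle\one\rangle}(1)\le f_{\langle\one\rangle}(L/\lambda)=O(e^{-L}).
\]
If $\lambda<1$, then (\ref{eq:Delta}) gives $\Delta_0(1)=O(\eta)$. Moreover
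$X=\#(C\cap B)$ satisfies $\EE X=\lambda$ and
$\EE(X(X-1))\le p_0p_1(\#B)^2\le2\lambda^2$, whence
$\lambda-\lambda^2\le\Pr(X\ge1)\le\lambda$ and $\Delta_0(1)=O(\lambda^2)$. The
geometric mean of the two bounds is $O(\lambda\eta^{1/2})$, which suffices.

Finally, let $d_0$ be the largest even integer not exceeding $n/9$. Stirling's
formula gives $\binom n{d_0}=Z\,2^{o(n)}$, so
\begin{equation}\label{eq:d0}
\lambda_{d_0}>n .
\end{equation}
For $d>d_0$, both $\Pr(d(C)>d)$ and $e^{-\lambda_d}$ are at most their values at
$d_0$, which are $O(e^{-L})$.
\end{proof}

\subsection{Automorphism groups}\label{Subsec:Aut}

To pass from masses to numbers of classes, we need the average order of $\Aut(C)$.
For $\sigma\in S_n$, let $\rho(\sigma)$ be the rank of $\tau=\sigma-1$ on
$\FF_2^n$. This is $n$ minus the number of cycles. So $\sigma$ is a product of
$\rho(\sigma)$ transpositions and moves at most $2\rho(\sigma)$ coordinates.

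\begin{lem}\label{lem:fix}
Let $\sigma\in S_n$ and $\rho=\rho(\sigma)$.
\begin{itemize}
\item[\rm(i)] If $C\in\cX_n$ and $\sigma C=C$, then
$\dim(C\cap\image\tau)\ge\rho/2$.
\item[\rm(ii)] If $\rho\ge6$ and $n$ exceeds an absolute constant, then
$\Pr(\sigma C=C)\le2^{-\rho n/75}$.
\end{itemize}
\end{lem}
\begin{proof}
The kernel of $\tau$ consists of the vectors constant on each cycle, and the
image of those with even weight on each cycle. Thus
$(C\cap\ker\tau)^\perp=C+\image\tau$, which gives
$\dim\tau C=\rho-\dim(C\cap\image\tau)$. Since $\tau C\subset C\cap\image\tau$,
(i) follows.

For (ii), suppose first that $\rho\le3n/5$, and put
$j=\lceil\rho/2\rceil-1\ge\rho/3$. By (i), an invariant code contains a
$j$-dimensional subspace of $\image\tau$ avoiding $\one$. There are at most
$2^{j(\rho-j+1)}$ such subspaces. By (\ref{eq:tuple}),
\[
\log_2\Pr(\sigma C=C)\le-j\Big(m-\rho+\frac{j-1}2\Big)
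\le-j\Big(\frac n{20}-3\Big)\le-\frac{\rho n}{75}.
\]

Now let $\rho>3n/5$ and $k=\lfloor n/25\rfloor$. Consider tuples
$(x_1,\dots,x_k)$ such that $\one,x_1,\sigma x_1,\dots,x_k,\sigma x_k$ are
linearly independent and lie in $C$. By (\ref{eq:tuple}), their expected number
is at most $2^{kn-2km+k(2k-1)}$. If $\sigma C=C$, we can build such a tuple by
choosing each $x_i\in C$ so that none of $x_i,\sigma x_i,\tau x_i$ lies in the
span of the preceding $2i-1$ vectors. This excludes at most
$2^{2k-1}(2+2^{n-\rho})\le2^{0.48n}$ choices, and leaves at least $2^{n/2-1}$.
Therefore
\[
\log_2\Pr(\sigma C=C)\le k\Big(\frac n2-2m+2k\Big)
=-\frac{21}{1250}n^2+O(n)\le-\frac{n^2}{75}.\qedhere
\]
\end{proof}

At most $n^{2\rho}$ permutations have $\rho(\sigma)=\rho$. So, for a fixed integer
$J\ge1$, the expected number of automorphisms moving more than $150J$ coordinates
is at most
\begin{equation}\label{eq:large}
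\sum_{\rho>75J}\big(n^22^{-n/75}\big)^\rho=O(2^{-Jn}).
\end{equation}

\begin{lem}\label{lem:aut}
Every self-dual code satisfies $\#\Aut(C)\ge c_{d(C)}$, and
\[
\EE\big(\#\Aut(C)-c_{d(C)}\big)\le n^{O(1)}2^{-n}.
\]
\end{lem}
\begin{proof}
Every $x\in C$ has even weight on the support of a word $u\in C$. If $\wt(u)=2$,
the transposition of this support fixes $x$. If $\wt(u)=4$, each of the three
double transpositions of this support sends $x$ to $x$ or $x+u$. This gives the
first assertion.

By (\ref{eq:large}), we need only consider automorphisms moving at most $150$
coordinates, and there are $n^{O(1)}$ such permutations. By (\ref{eq:tuple}), the
probability that $C$ has two distinct nonzero words of weight at most $150$ is at
most $n^{O(1)}2^{-n}$. It is thus enough to show that a code with at most one such
word has no nontrivial automorphism $\sigma$ moving at most $150$ coordinates,
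apart from those just described.

For such a $\sigma$, Lemma~\ref{lem:fix} (i) gives $C\cap\image\tau=\{0,u\}$ with
$u\ne0$, and $\rho(\sigma)\le2$. So $\sigma$ fixes $u$ and moves at most four
coordinates, which include the support of $u$. Also $d(C)=\wt(u)$. If $\wt(u)=4$,
then $\sigma$ is a double transposition of the support of $u$. If $\wt(u)=2$, then
$\sigma$ interchanges the two coordinates of $u$. Were $\sigma$ the product of this
transposition with another, the other would also be an automorphism, and
Lemma~\ref{lem:fix} (i) would give a second word of weight $2$.
\end{proof}

\section{Classification of self-dual codes of arbitrary length}

We now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The class of $C$ has $n!/\#\Aut(C)$ members. Hence, by Lemma~\ref{lem:aut},
\begin{align*}
N(n,d)&=\frac1{n!}\sum_{C\in\cX_n,\ d(C)=d}\#\Aut(C)\\
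&=M(n)\Big(c_d\Pr(d(C)=d)+O\big(n^{O(1)}2^{-n}\big)\Big).
\end{align*}
Apply Proposition~\ref{prop:mass} to $d-2$ and $d$. Since
$\lambda_d\ge\lambda_2\ge2^{-n/2}$, its error term absorbs the one above, and
(\ref{eq:main}) follows.

Suppose that $\lambda_{d-2}\le n/160$ and that $n$ is large. Then $d\le n/9$ by
(\ref{eq:d0}), so $\lambda_d\ge2\lambda_{d-2}$ and
\begin{equation}\label{eq:low}
e^{-\lambda_{d-2}}-e^{-\lambda_d}\ge e^{-n/160}\big(1-e^{-\lambda_d/2}\big)
\ge\tfrac13e^{-n/160}\min\{1,\lambda_d\}.
\end{equation}
As $(\ln2)/108>1/160$, we obtain (\ref{eq:rel}). Finally, if $\#\Aut(C)>c_d$ then
$\#\Aut(C)\le5(\#\Aut(C)-c_d)$. By Lemma~\ref{lem:aut}, at most
$n^{O(1)}2^{-n}M(n)$ classes of minimum weight $d$ are of this kind. By
(\ref{eq:low}), this is an exponentially small proportion of $N(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Lemma~\ref{lem:aut}, there is an absolute constant $\kappa$ such that
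$M(\ell)\le N(\ell)\le\kappa M(\ell)$ for all even $\ell$. Build the catalogues of
lengths $\ell=2,4,\dots,n$ as in Subsection~\ref{Subsec:CM}. We first show that new
classes appear at a steady rate. Since the $D_j$ are sorted,
\[
\frac1i\sum_{j\le i}\frac1{\#\Aut(D_j)}\ge\frac{M(\ell-2)}{N(\ell-2)}\ge\frac1\kappa .
\]
So at least $b_\ell(\ell-2)!\,i/\kappa$ codes $C\in\cX_\ell$ have $\pi(C)$
equivalent to one of $D_1,\dots,D_i$. A class has at most $\ell!$ members. By
Lemma~\ref{lem:cat}, after round $i$ we have
\begin{equation}\label{eq:rate}
\#\cR_\ell\ge\frac{i\,b_\ell}{\kappa\ell^2}.
\end{equation}
Taking $i=N(\ell-2)$ shows that all the work for length $\ell$ takes time
$\ell^{O(1)}N(\ell)$.

The words of weight $2$ in a self-dual code have disjoint supports and split off
as direct summands. Thus every class of length $n$ contains a code
$Q\oplus i_2^a$, where $Q$, possibly of length $0$, has no word of weight $2$ and
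is unique up to equivalence. This code has weight enumerator $W_Q(y)(1+y^2)^a$ and
automorphism group $\Aut(Q)\times(S_2\wr S_a)$. We keep a queue, initially
containing $i_2^{n/2}$. Whenever a code $Q$ with $d(Q)\ge4$ enters $\cR_\ell$, we
append $Q\oplus i_2^{(n-\ell)/2}$ with these data. Each class of length $n$ enters
the queue exactly once.

Consider a moment at which exactly $i\ge0$ rounds for length $\ell$ are complete,
and let $q$ be the number of codes that have entered the queue. The shorter
lengths have contributed $N(\ell-2)$ codes, and at most $N(\ell-2)$ members of
$\cR_\ell$ have minimum weight $2$. Hence
\[
q\ge\max\{N(\ell-2),\ \#\cR_\ell\}.
\]
Since $N$ is nondecreasing, the shorter lengths and the sorting have taken time
$n^{O(1)}q$. The completed rounds have taken time $n^{O(1)}q$ by (\ref{eq:rate}).
So has the current round, because $b_\ell=O(M(\ell-2))=O(q)$. There is therefore a
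polynomial $P$ such that the computing time used is always at most $P(n)q$.

Output one code from the queue after every $P(n)$ steps of the computation, and
output the remaining codes when it ends. By the last inequality, the queue is
never empty when an output is due. This gives polynomial delay.
\end{proof}

\section{Some properties}

Let $n$ be large. By Theorem~\ref{thm:count} and (\ref{eq:low}), each even $d\ge6$
with $\lambda_{d-2}\le n/160$ is the minimum weight of $2^{n^2/8-O(n\log n)}$
inequivalent self-dual codes with trivial automorphism group. By
Proposition~\ref{prop:mass} and Lemma~\ref{lem:aut}, the minimum weights beyond
this range account for a proportion $O(e^{-n/160})$ of all classes. We do not
determine the largest $d$ with $N(n,d)>0$, and once $\lambda_{d-2}$ exceeds
$(n\ln2)/108$, formula (\ref{eq:main}) is only an upper bound.

For a fixed minimum weight, the count can be given to any exponential accuracy.

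\begin{prop}
Fix an even $d\ge2$ and an integer $J\ge1$. There are polynomials
$P_1,\dots,P_J$ with rational coefficients and a constant $a$ such that
\[
\frac{N(n,d)}{M(n)}=\sum_{j=1}^JP_j(n)\,2^{-jn/2}+O\big(n^a2^{-(J+1)n/2}\big).
\]
\end{prop}
\begin{proof}
Constants in this proof depend on $d$ and $J$. Put $s=\max\{d,150J\}$. Let $\cV$ be
the set of self-orthogonal codes generated by words of weight at most $s$, and let
$C'\in\cV$ be generated by all such words of $C$. For a code $W$ and a set $S$ of
coordinates, let $W_S\subset\FF_2^S$ consist of the words supported in $S$. The
restriction of $C$ to $S$ is the dual $C_S^\perp$ of $C_S$ in $\FF_2^S$. So a
permutation $\sigma$ moving exactly the coordinates in $S$ preserves $C$ if and
only if $(\sigma-1)C_S^\perp\subset C_S$. If $\#S\le s$, then $C_S=C'_S$.

For $W\in\cV$ of minimum weight $d$, let $F(W)$ count the permutations $\sigma$
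whose set $S$ of moved coordinates satisfies $\#S\le s$ and
$(\sigma-1)W_S^\perp\subset W_S$. For all other $W\in\cV$, including $W=0$, put
$F(W)=0$. By (\ref{eq:large}),
\[
N(n,d)/M(n)=\EE F(C')+O(2^{-Jn}).
\]
A permutation counted by $F(W)$ moves no coordinate $i$ outside the support of
$W$, since otherwise $W$ would contain the word with support $\{i,\sigma(i)\}$.
Thus $F(W)$ depends only on the code obtained from $W$ by deleting zero
coordinates. The same holds for the integers $g(V)$ defined recursively by
$F(W)=\sum_{V\in\cV,\,V\subset W}g(V)$.

A code $V\in\cV$ of dimension $j\le J$ has support of size at most $sJ$. Hence
$g(V)$ is bounded for such $V$, and $Q_j(n)=\sum_{\dim V=j}g(V)$ is a fixed integer
combination of the $\binom ni$ with $i\le sJ$. If $\dim C'\le J$, then $F(C')$
equals the sum of $g(V)$ over the $V\in\cV$ with $V\subset C$ and $\dim V\le J$.
Both quantities are always at most $n^{O(1)}$ in absolute value, and
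$\Pr(\dim C'>J)\le n^{O(1)}2^{-(J+1)n/2}$ by (\ref{eq:tuple}). So, by
(\ref{eq:cond}),
\[
\EE F(C')=\sum_{j=1}^JQ_j(n)\,p_0\cdots p_{j-1}+O\big(n^{O(1)}2^{-(J+1)n/2}\big).
\]
Expanding each $p_k$ as a power series in $2^{-n/2}$ completes the proof.
\end{proof}

Next let $8\mid n$ and $4\mid d$, and let $N^{\rm II}(n,d)$ be the number of classes
of doubly even self-dual codes of length $n$ and minimum weight $d$. Put
\[
M^{\rm II}(n)=\frac1{n!}\prod_{i=0}^{n/2-2}(2^i+1),\qquad
\mu_d=\frac1{2^{n/2-2}+1}\sum_{j=1}^{d/4}\binom n{4j}.
\]

\begin{prop}
Uniformly for $d\ge4$ with $\mu_{d-4}\le n/160$,
\[
N^{\rm II}(n,d)=c_d\,M^{\rm II}(n)\big(e^{-\mu_{d-4}}-e^{-\mu_d}\big)
\big(1+O(2^{-\varepsilon n})\big).
\]
\end{prop}
\begin{proof}
Choose $C$ uniformly among the doubly even self-dual codes, and put $m=n/2-2$. A
doubly even code $V$ of dimension $k+1$ containing $\one$ lies in
$\prod_{i=0}^{m-k}(2^i+1)$ of them~\cite{MST}. So (\ref{eq:cond}) holds for such $V$
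when $4\mid\wt(x)$, and (\ref{eq:tuple}) holds as stated. In
Subsection~\ref{Subsec:MF}, restrict $B$ to weights divisible by $4$, require good
codes to be doubly even, and take $d_0$ divisible by $4$. Lemma~\ref{lem:ball}
remains true, because its part (ii) was proved by bounding each weight in absolute
value. All estimates in Subsections~\ref{Subsec:MF} and~\ref{Subsec:Aut} allow
$m=n/2-2$. The proof of Theorem~\ref{thm:count} then applies with $d-4$ in place of
$d-2$.
\end{proof}

Finally we consider length $42$. The automorphisms attached to different words of
weight $2$ or $4$ in the proof of Lemma~\ref{lem:aut} are distinct. Averaging their
number by (\ref{eq:cond}) gives
\[
N(42)\ge M(42)\Big(1+\frac{\binom{42}2+3\binom{42}4}{2^{20}+1}\Big)>3.68\cdot10^{12},
\]
so a complete list for this length must have more than $3.68\cdot10^{12}$ entries.

\begin{thebibliography}{99}

\bibitem{BHM} K. Betsumiya, M. Harada and A. Munemasa,
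A complete classification of doubly even self-dual codes of length 40,
{\sl Electron. J. Combin.} {\bf 19}(3) (2012), \#P18.

\bibitem{BDM} I. Bouyukliev, M. Dzhumalieva-Stoeva and V. Monev,
Classification of binary self-dual codes of length 40,
{\sl IEEE Trans. Inform. Theory} {\bf 61} (2015), 4253--4258.

\bibitem{BB} S. Bouyuklieva and I. Bouyukliev,
An algorithm for classification of binary self-dual codes,
{\sl IEEE Trans. Inform. Theory} {\bf 58} (2012), 3933--3940.

\bibitem{GZ} P. Gaborit and G. Z\'emor,
Asymptotic improvement of the Gilbert--Varshamov bound for linear codes,
{\sl IEEE Trans. Inform. Theory} {\bf 54} (2008), 3865--3872.

\bibitem{Gol} L.A. Goldberg,
Efficient algorithms for listing unlabeled graphs,
{\sl J. Algorithms} {\bf 13} (1992), 128--143.

\bibitem{HHLT} J. Hao, H. Huang, G.V. Livshyts and K. Tikhomirov,
Distribution of the minimum distance of random linear codes,
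{\sl IEEE Trans. Inform. Theory} {\bf 68} (2022), 6388--6401.

\bibitem{HM} M. Harada and A. Munemasa,
Classification of self-dual codes of length 36,
{\sl Adv. Math. Commun.} {\bf 6} (2012), 229--235.

\bibitem{Hou1} X.-D. Hou,
On the number of inequivalent binary self-orthogonal codes,
{\sl IEEE Trans. Inform. Theory} {\bf 53} (2007), 2459--2479.

\bibitem{Hou2} X.-D. Hou,
On the asymptotic number of inequivalent binary self-dual codes,
{\sl J. Combin. Theory Ser. A} {\bf 114} (2007), 522--544.

\bibitem{JV} T. Jiang and A. Vardy,
Asymptotic improvement of the Gilbert--Varshamov bound on the size of binary codes,
{\sl IEEE Trans. Inform. Theory} {\bf 50} (2004), 1655--1664.

\bibitem{MST} F.J. MacWilliams, N.J.A. Sloane and J.G. Thompson,
Good self dual codes exist,
{\sl Discrete Math.} {\bf 3} (1972), 153--162.

\bibitem{OP} H. Oral and K.T. Phelps,
Almost all self-dual codes are rigid,
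{\sl J. Combin. Theory Ser. A} {\bf 60} (1992), 264--276.

\bibitem{Sch} B. Schmalz,
Verwendung von Untergruppenleitern zur Bestimmung von Doppelnebenklassen,
{\sl Bayreuth. Math. Schr.} {\bf 31} (1990), 109--143.

\bibitem{Ser} \'A. Seress,
{\sl Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{YZ1} C. Yuan and R. Zhu,
Improvement of the Gilbert--Varshamov bound for linear codes and quantum codes,
arXiv:2601.18590.

\bibitem{YZ2} C. Yuan and R. Zhu,
A $\Theta(n)$-multiplicative improvement of the Gilbert--Varshamov bound for linear
and quantum codes, arXiv:2611.16447.

\bibitem{Lin}
Linear codes exceeding the Gilbert--Varshamov bound, preprint, arXiv:2612.08065.

\end{thebibliography}

\end{document}
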